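# Zero-free regions and sharp limit theorems for two-sided descents under the Mallows measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the joint generating function of local statistics of a Mallows permutation and of its inverse has a zero-free region independent of $n$ and $q$. For the two-sided descent statistic on any finite Coxeter group, this gives bounds on all cumulants, a non-uniform Berry–Esseen bound of optimal order, and Cramér-type tail asymptotics, with absolute constants. For the pair (descents, inverse descents) in types $A$, $B$, $D$, we obtain an optimal bivariate rate, an explicit correlation, and a local limit theorem with threshold $q\asymp n^{-1/3}$.

## 1. Introduction

The Mallows measure with parameter $q>0$ on a finite Coxeter group gives $w$ probability proportional to $q^{\ell(w)}$. Put
$$X=\operatorname{des}(w),\quad X'=\operatorname{des}(w^{-1}),\quad T=X+X',\quad U=X-X',\quad \sigma^2=\operatorname{Var}T .$$
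A hat denotes standardization to mean 0 and variance 1, and $\kappa_j$ is the $j$th cumulant. The constants $C,c>0$, and those implied by $O(\cdot)$ and $\asymp$, are absolute. We write $[n]=\{1,\dots,n\}$ and $[n]_q=1+q+\dots+q^{n-1}$.

### Previous results

For uniform permutations, the central limit theorem (CLT) is due to Vatutin [V] and to Chatterjee and Diaconis [CD], who also treat other local statistics. Sharp large deviations in this case are in [BBFR]. For uniform elements of finite Coxeter groups, the CLT for $T$ is due to Brück and Röttger [BR] and Féray [F].

For Mallows permutations, He [H] proved, with $Z$ standard normal,
$$|\mathbb Eh(\hat T)-\mathbb Eh(Z)|\le\big(331\|h\|_\infty+167\|h'\|_\infty\max(q,q^{-1})^{1/2}\big)(n-1)^{-1/2}. \tag{1}$$
He also proved a joint CLT for $(X,X')$, with no rate and a non-explicit correlation. He asked about general local statistics and about estimates uniform over Coxeter groups.

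Sun [S] extended (1) to types $B$ and $D$ and gave Wasserstein bounds. For arbitrary finite Coxeter groups Sun proved, without a rate, that $T$ is asymptotically normal if and only if $\sigma\to\infty$. The joint CLT in types $B$ and $D$ was left open.

The couplings in [H, S] are bounded, so their variance estimates could also be combined with [G] to bound the Kolmogorov distance for $T$. Those estimates do not give bounds on all cumulants or local limit theorems.

### New results

**Theorem 1.** *Let $W$ be a nontrivial finite Coxeter group. Let the components of $w$ in the irreducible factors be independent and Mallows distributed, with arbitrary parameters in $(0,\infty)$.*

*(a) For all $j\ge2$, $|\kappa_j(T)|\le j!\,C^j\sigma^2$.*

*(b) If $\sigma\ge1$ and $0\le x\le c\sigma$, then*
$$\mathbb P(\pm\hat T\ge x)=(1-\Phi(x))\,e^{O(x^3/\sigma)}\big(1+O((1+x)/\sigma)\big).$$

*(c) If $\sigma\ge 1$, then for all real $x$,*
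$$|\mathbb P(\hat T\le x)-\Phi(x)|\le C\sigma^{-1}e^{-c|x|}.$$
*The supremum of the left side over $x$ is at least $c/\sigma$.*

Integrating (c) gives $|\mathbb Eh(\hat T)-\mathbb Eh(Z)|\le C\|h'\|_\infty/\sigma$, a bound that is trivial when $\sigma<1$. In types $A,B,D$ we have $\sigma^2\asymp n\min(q,q^{-1})$. So this contains (1) and its analogues in [S], apart from the numerical constants, which we do not compute.

The map $w\mapsto ww_0$, with $w_0$ the longest element, replaces $q$ by $1/q$ and negates $X-\mathbb EX$ and $X'-\mathbb EX'$. We therefore assume $q\le1$ from now on. Let $\Phi_\rho$ be the standard bivariate normal distribution function with correlation $\rho$, and put
$$\rho(q)=\frac{1-q}{1-q+q^2}.$$

**Theorem 2.** *Let $w$ be Mallows distributed in $S_n$, $B_n$ or $D_n$, with $n\ge7$ and $0<q\le1$.*

*(a) $\operatorname{Corr}(X,X')=\rho(q)+O(1/n)$. In $S_n$,*
$$\operatorname{Cov}(X,X')=\frac{q\big((n-1)(1+q^{n+1})+2q(1+q)[n-1]_q\big)}{(1+q)^2(1+q+q^2)[n]_q}.$$

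*(b) $\displaystyle\sup_{x,y}|\mathbb P(\hat X\le x,\hat X'\le y)-\Phi_{\rho(q)}(x,y)|\le C/\sqrt{nq}$.*

*(c) $\operatorname{Var}U\asymp nq^3$. If $nq^3\ge1$ and $\varphi$ is the Gaussian density with the mean and covariance of $(X,X')$, then*
$$\sum_{k\in\mathbb Z^2}|\mathbb P((X,X')=k)-\varphi(k)|\le C\Big(\frac1{\sqrt{nq}}+\frac1{nq^3}\Big).$$

*(d) If $n\to\infty$ and $nq^3\to\lambda<\infty$, then $U$ converges in law to the difference of two independent Poisson variables of mean $\lambda$.*

Part (b) makes He's joint CLT quantitative and answers Sun's question. For $S_n$ and fixed $q$, the limit $\rho(q)$ can also be deduced from He's covariance identity and a recent asymptotic formula of Rybarczyk [R]. What (a) adds is the exact formula and the uniform error term.

Both theorems rest on a result about general local statistics. Let $B_n\supset S_n$ be the group of signed permutations, with $w(-i)=-w(i)$. Let $\operatorname{inv}(w)$ count the pairs $1\le i<j\le n$ with $w(i)>w(j)$, and let $\operatorname{nsp}(w)$ count those with $w(i)+w(j)<0$. Let $\operatorname{neg}(w)$ count the negative entries. For $p\in[0,1]$ define
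$$\mu_{n,p}(w)\propto q^{\operatorname{inv}(w)+\operatorname{nsp}(w)}p^{\operatorname{neg}(w)} .$$
Thus $\mu_{n,0}$ is the Mallows measure on $S_n$. The values $p=q$ and $p=1$ will give types $B$ and $D$.

For an interval $R\subset[n]$, the *pattern* $w_R\in S_{|R|}$ is obtained from $(w(i))_{i\in R}$ by replacing the entries by their ranks. The *signed pattern* $w^\pm_R\in B_{|R|}$ replaces absolute values by their ranks and keeps the signs. A *$k$-local statistic of norm at most $\varepsilon$* is a function
$$F(w)=f_0(w^\pm_{[1,k]})+\sum_{i=1}^{n-k+1}f(w_{[i,i+k-1]}),\qquad |f_0|,|f|\le\varepsilon .$$

**Theorem 3.** *For every $k\ge2$ there is $\varepsilon_k>0$ with the following property. Let $n\ge k$, $0<q\le1$, $0\le p\le 1$ and $w\sim\mu_{n,p}$. For all complex $k$-local $F,G$ of norm at most $\varepsilon_k$,*
$$\mathbb E\,e^{F(w)+G(w^{-1})}\ne0 .$$
*Consequently, if $F,G$ are real of norm at most 1 and $S=F(w)+G(w^{-1})$ has positive variance, then*
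$$|\kappa_j(S)|\le j!\,C_k^j\,n,\qquad \sup_x|\mathbb P(\hat S\le x)-\Phi(x)|\le C_k\,n(\operatorname{Var}S)^{-3/2}.$$

This covers peaks, valleys and all consecutive pattern counts.

The proof uses He's observation [H, Lemma 2.4] that a position interval and a value interval do not interact unless they share two points of $w$. We first remove all non-interacting intervals exactly. The remaining interactions have density of order $1-q+1/n$, which allows a cluster expansion at the length scale $1/(1-q)$. Inclusion–exclusion over cuts is a standard device (compare [GJ, Ch. 18]). So is the passage from zero-free regions to limit theorems (compare [LPRS]).

## 2. Preliminaries

We use three analytic tools.

**(T1)** (Borel–Carathéodory and Cauchy.) Suppose $g$ is analytic on $|z|\le2r$, with $g(0)=0$ and $\operatorname{Re}g\le M$. Then $|g|\le2M$ on $|z|\le r$, and $|g^{(j)}(0)|\le2Mj!r^{-j}$.

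**(T2)** ([SS, Lemma 2.3 and Corollary 2.1]; see also [DJS].) Suppose $|\kappa_j(\hat S)|\le j!/\Delta^{j-2}$ for all $j\ge3$. Then $\sup_x|\mathbb P(\hat S\le x)-\Phi(x)|\le C/\Delta$, and for $0\le x\le c\Delta$,
$$\mathbb P(\pm\hat S\ge x)=(1-\Phi(x))e^{O(x^3/\Delta)}\big(1+O((1+x)/\Delta)\big).$$

**(T3)** Suppose $z_0=1$ and $z_j=\sum_{m=1}^jk_{j,m}z_{j-m}$, where $|k_{j,m}-\mathbf 1_{m=1}|\le4^{-m}$. Then every $z_j$ is nonzero and $|z_j/z_{j-1}-1|\le\frac12$. Indeed, by induction the last quantity is at most $\sum_m4^{-m}2^{m-1}$.

In the rest of Sections 2 and 3, $w\sim\mu_{n,p}$. A pair $i<j$ contributes 1 to $\operatorname{inv}+\operatorname{nsp}$ if $|w(i)|>|w(j)|$. Otherwise it contributes 2 if $w(j)<0$, and 0 if $w(j)>0$. Also, $\operatorname{nsp}(w)$ is the sum of $y-1$ over the negative entries $-y$. Finally, rearranging the entries of an interval changes the weight only through the inversions inside that interval. These observations give the following facts.

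**(M1)** $w^{-1}\sim\mu_{n,p}$ and $w^\pm_{[1,m]}\sim\mu_{m,p}$. For the latter, note that the total contribution of the pairs $(i,n)$ depends only on $w(n)$.

**(M2)** The events $\{-y\in w([n])\}$, $y\in[n]$, are independent, with probabilities $pq^{y-1}/(1+pq^{y-1})$. The normalizing constant of $\mu_{n,p}$ is $\prod_{y=1}^n[y]_q(1+pq^{y-1})$.

**(M3)** For an interval $R$, the pattern $w_R$ has law $\mu_{|R|,0}$, even given the set $w(R)$ and all entries outside $R$. Hence patterns on disjoint intervals are independent. This remains true if the signed pattern is used on an interval containing 1.

**(M4)** Under $\mu_{m,0}$, prescribe the values at $k$ positions, and suppose this forces at least $g$ inversions involving those positions. This event has probability at most $q^g[m-k]_q!/[m]_q!$, because deleting those positions is injective on it.

We also note that $q^m\le(1+m(1-q))^{-1}$, which gives
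$$m/[m]_q\le1+m(1-q). \tag{2}$$

**Lemma 4.** *For $i\ge1$ and $j\ne0$, let $\nu_{ij}(w)$ count the $u\in[n-i]$ with $|w(u+i)|-|w(u)|=j$. For $z\ge0$,*
$$\mathbb E(1+z)^{\nu_{ij}}\le\exp\big(2z(1+n(1-q))\big).$$

*Proof.* Fix a set $\mathcal U$ of $k$ indices, and consider the $w$ for which all of them are counted. Delete the positions $\mathcal U+i$, and let $\bar w\in B_{n-k}$ be the signed pattern that remains.

Then $\bar w$ determines $|w|$. For $j>0$, locate the absolute values $y=1,2,\dots$ in turn. If $y-j$ is at a position $u\in\mathcal U$, then $y$ is at $u+i$. Otherwise $y$ is at the next undeleted position in the order given by $|\bar w|$. For $j<0$, work downwards.

So $w\mapsto\bar w$ is at most $2^k$-to-one, and it does not decrease the weight. By (M2), the event has probability at most $2^k[n-k]_q!/[n]_q!$. By (2),
$$\mathbb E\binom{\nu_{ij}}k\le\frac{2^k(1+n(1-q))^k}{k!}.$$
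Multiply by $z^k$ and sum over $k$. ∎

## 3. Proof of Theorem 3

### 3.1. A centred expansion

An *interval family* is a family of disjoint nonempty intervals of $[n]$, each labelled *free* or *anchored*. Only an interval containing 1 may be anchored.

**Lemma 5.** *For $0<\delta\le1$ there is $\varepsilon(k,\delta)>0$ such that every $k$-local $F$ of norm at most $\varepsilon(k,\delta)$ has a representation*
$$e^{F(w)}=\lambda^n\sum_{\mathcal R}\ \prod_{R\in\mathcal R\text{ anchored}}b(w^\pm_R)\prod_{R\in\mathcal R\text{ free}}a(w_R).$$
*The sum is over interval families, and $\lambda\neq0$. For each $m\ge1$, we have $|a|\le\delta^m$ on $S_m$ and $|b|\le\delta^m$ on $B_m$, and $a$ has mean zero under $\mu_{m,0}$.*

*Proof.* Consider sequences $g=(g_m)_{m\ge0}$ of functions $g_m:B_m\to\mathbb C$, with the associative product
$$(gh)_n(w)=\sum_{m=0}^n g_m(w^\pm_{[1,m]})\,h_{n-m}(w^\pm_{[m+1,n]}).$$
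The norm $\|g\|=\sum_m(2/\delta)^m\|g_m\|_\infty$ is submultiplicative. Identify a power series in $z$ with its sequence of coefficients, viewed as constant functions. Call $g$ *unsigned* if each $g_m$ depends only on the unsigned pattern. By (M3), the map $g\mapsto\bar g=\sum_m(\mathbb E_{\mu_{m,0}}g_m)z^m$ is multiplicative on unsigned elements.

Let $F$ have norm at most $\varepsilon\le 1/2$. Write each factor of $e^F$ as $1+(e^f-1)$ or $1+(e^{f_0}-1)$, and expand. Group the chosen windows into clusters connected by overlaps. This shows that $e^F$ is the degree $n$ part of
$$(1+\beta)(1-z-\alpha)^{-1}.$$
Here $\alpha_m$ sums the clusters with union $[m]$ that do not use $f_0$, and $\beta_m$ sums those that do. The element $\alpha$ is unsigned. A cluster with union $[m]$ has at least $m/k$ windows, so $|\alpha_m|,|\beta_m|\le2^m(2\varepsilon)^{m/k}$.

Let $\varepsilon\to0$; all limits below are uniform in $q$ and $F$. By Rouché's theorem, $1-z-\bar\alpha(z)$ has exactly one zero $1/\lambda$ in $|z|\le4/\delta$, and $\lambda\to1$. The function
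$$h(z)=\frac{1-\lambda z}{1-z-\bar\alpha(z)}$$
is analytic on this disc and tends to 1 on its boundary. By Cauchy's estimates, $\|h-1\|\to0$.

Put $a=(\alpha-\bar\alpha)h$ and $b=(1+\beta)h-1$. Then $a$ is unsigned, $\bar a=0$, $a_0=b_0=0$, and $\|a\|,\|b\|\to0$. Since $(1-z-\alpha)h=1-\lambda z-a$,
$$(1+\beta)(1-z-\alpha)^{-1}=(1+b)(1-\lambda z-a)^{-1}.$$
Take $\varepsilon$ so small that $\|a\|,\|b\|\le1$ and $|\lambda|\ge1/2$. Expanding the right side, and dividing $a_m$ and $b_m$ by $\lambda^m$, gives the lemma. ∎

### 3.2. Diagrams

Apply Lemma 5 to $F$ and $G$, obtaining $(\lambda,a,b)$ and $(\lambda',a',b')$. The absolute constant $\delta$ is chosen in §3.5.

A *diagram* $\gamma$ on $[n]$ consists of *rows* and *columns*:

* The rows form an interval family.
* The columns are nonempty words in the alphabet $\pm[n]$, with no absolute value used twice in total. At most one column is anchored, and the others are free.

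Write $\underline J$ for the set of absolute values of the letters of a column $J$. A row $R$ and a column $J$ are *linked* if $|R\cap\underline J|\ge2$. We require every free row to be linked to a column, and every free column to a row.

Let $|\gamma|$ be the total length of the rows and columns. The weight $\operatorname{wt}(\gamma,w)$ is the product of the row factors from Lemma 5, of $a'$ at the pattern of each free column, and of $b'$ at the signed pattern of the anchored column. Thus $|\operatorname{wt}(\gamma,w)|\le\delta^{|\gamma|}$.

Say that $\gamma$ *occurs* in $w$ if each column is a factor (a consecutive subword) of $w^{-1}(1)\cdots w^{-1}(n)$, and the anchored column is a prefix. Put
$$\Psi(w)=\sum_{\gamma\text{ occurs in }w}\operatorname{wt}(\gamma,w),\qquad Z_n=\mathbb E\Psi(w).$$

**Lemma 6.** $\mathbb Ee^{F(w)+G(w^{-1})}=(\lambda\lambda')^nZ_n$.

*Proof.* Multiply the two expansions. Fix an interval family of positions and one of values, and condition on all the numbers
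$$\#\{u\in R:|w(u)|\in R'\},$$
where $R$ is in the first family and $R'$ is in the second.

Suppose these numbers are all at most 1 for some free $R$. Rearranging the entries in $R$ preserves the conditioning and the other row factors. In each word $w^{-1}|_{R'}$, it changes at most one letter $\pm u$, into a letter $\pm u'$ of the same sign with $u,u'\in R$. No other letter of that word has absolute value in the interval $R$, so its signed pattern is unchanged. Since $a$ has mean zero, (M3) shows that the conditional expectation vanishes.

By (M1), the same holds with positions and values exchanged. The remaining terms are exactly the diagrams that occur in $w$. ∎

### 3.3. Cuts

Put $L=\lceil1/(1-q)\rceil\ge2$ and $\Lambda=AL$, where $A\ge200$ is an absolute integer fixed in Lemma 8. The *cuts* of $[n]$ are the points $j\Lambda+\frac12<n$ with $j\ge1$. Let $N-1$ be their number. If $q=1$, take $\Lambda=\infty$ and $N=1$. In all cases $n(1-q)\le2AN$.

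A set $\Gamma$ of cuts divides $[n]$ into *pieces* $P_0,P_1,\dots$, where $P_0$ is the *initial* piece. Let $\Psi^\circ$ denote $\Psi$ with $b=b'=0$, and define
$$\Psi_\Gamma(w)=\Psi(w^\pm_{P_0})\prod_{i\ge1}\Psi^\circ(w_{P_i}),\qquad K_n=\sum_\Gamma(-1)^{|\Gamma|}\,\mathbb E\Psi_\Gamma .$$
These definitions make sense for every $n\ge1$. Let $K_n^\circ$ be the special case $p=0$, $b=b'=0$. We will prove
$$|K_n-\mathbf 1_{N=1}|\le4^{-N}. \tag{3}$$
The proof uses only the size bounds on $a,b,a',b'$, so it also applies to $K^\circ_n$.

We first show that (3) implies $Z_n\ne0$. By (M1) and (M3), for each $\Gamma$,
$$K_{|P_0|}\prod_{i\ge1}K^\circ_{|P_i|}=\sum_{\Gamma'\supset\Gamma}(-1)^{|\Gamma'\setminus\Gamma|}\,\mathbb E\Psi_{\Gamma'}.$$
Summing over $\Gamma$ gives $Z_n$. Apply this identity to each $n_j=\min(j\Lambda,n)$, $1\le j\le N$, and separate the last piece:
$$Z_{n_j}=K_{n_j}+\sum_{i=1}^{j-1}K^\circ_{n_j-n_i}Z_{n_i}.$$
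By (3) and (T3), $Z_n\neq0$.

To prove (3), we expand $\Psi_\Gamma$ in diagrams on $[n]$. For the initial piece $P$, let $\omega_P$ be the word listing the $u\in\pm P$ with $w(u)>0$. For any other piece $P$, let $\omega_P$ list the $u\in P$. In both cases the order is that of increasing $w(u)$. Say that $\Gamma$ *accepts*

* a row, if it lies in one piece;
* a free column, if it is a factor of some $\omega_P$;
* an anchored column, if it is a prefix of $\omega_{P_0}$.

Let $\chi_\gamma(\Gamma)$ be the indicator that all rows and columns of $\gamma$ are accepted. An accepted row and an accepted column can be linked only if they lie in the same piece. Therefore
$$\Psi_\Gamma(w)=\sum_\gamma\operatorname{wt}(\gamma,w)\chi_\gamma(\Gamma). \tag{4}$$

### 3.4. Long-range dependence is rare

Let $H=[s,t]\subset[n]$ be an interval and let $d\ge1$. Call two numbers *near* if at most $d$ elements of $w(H)$ lie strictly between them. A *close pair* is a pair $u<v$ in $H$ with $v-u\le d$. Call $H$ *$d$-tight* if at least one of the following holds.

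* **(B1)** For some close pair, $w(s),w(u),w(v)$ are all near $w(t)$.
* **(B2)** $s=1$, and there are a close pair and an $l\in H$ with $w(l)<0$ such that each of $w(u),w(v),w(t)$ is near $w(l)$ or near $-w(l)$.
* **(B3)** $s=1$, and $w(t)$ is near 0.

Tightness is preserved when $d$ increases. Call $H$ *bad* if $|H|\ge\Lambda$ and $H$ is $(|H|/\Lambda)$-tight. This depends only on $w_H$, or on $w^\pm_H$ if $s=1$. Say that $H$ *covers* a cut $\xi$ if $s<\xi<t$. Let $Y=Y(w)$ be the number of cuts covered by bad intervals.

**Lemma 7.** *If $\sum_\Gamma(-1)^{|\Gamma|}\chi_\gamma(\Gamma)\ne0$, then $N-1\le3|\gamma|+Y$.*

*Proof.* The function $\chi_\gamma$ must depend on every cut $\xi$. So for some $\Gamma\not\ni\xi$, some row or column is accepted by exactly one of $\Gamma$ and $\Gamma\cup\{\xi\}$. If it is a row, that row covers $\xi$.

Suppose it is a free column $J$. Fix, depending only on $\gamma$ and $J$, a linked row $R$ and positions $u<v$ in $R\cap\underline J$. Put $d=\max(|J|,|R|)$. We claim that some $d$-tight interval contains $u$ and covers $\xi$.

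Let $\mathcal I$ be the real interval spanned by the values of $w$ at the letters of $J$. The set $\underline J$ lies in a piece $P$ of $\Gamma$, and $\xi$ splits $P$. There are four cases.

1. *$\Gamma$ accepts $J$, and all its letters are positive.* Then $w(P)\cap\mathcal I=w(\underline J)$. If $J$ lay on one side of $\xi$, it would remain accepted. So the smallest interval containing $\underline J$ covers $\xi$, and it satisfies (B1).

2. *$\Gamma$ accepts $J$, which has a negative letter $-l$.* Then $P$ is initial and $w(l)<0$. We have $t=\max\underline J>\xi$, since otherwise $J$ would remain accepted. The positions in $[1,t]$ with $|w|\in\mathcal I$ are exactly those of $\underline J$. So $[1,t]$ satisfies (B2).

3. *$\Gamma\cup\{\xi\}$ accepts $J$ in its initial piece $Q$.* Since $J$ is not a factor of $\omega_P$, there is a least $t\in P\setminus Q$ with $|w(t)|\in\mathcal I$. The positions in $[1,t]$ with $|w|\in\mathcal I$ are those of $\underline J\cup\{t\}$. If one of them has a negative entry, then $[1,t]$ satisfies (B2). Otherwise $[\min\underline J,t]$ satisfies (B1).

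4. *$\Gamma\cup\{\xi\}$ accepts $J$ in a non-initial piece $Q$.* If some $l\in P\setminus Q$ has $w(l)\in\mathcal I$, take the one nearest to $\xi$. The smallest interval containing $\underline J\cup\{l\}$ then satisfies (B1).

   Otherwise $w(P)\cap\mathcal I=w(\underline J)$. As $J$ is not a factor of $\omega_P$, the piece $P$ is initial, and some $l\in P$ with $w(l)<0$ has $w(l)\in\mathcal I$ or $-w(l)\in\mathcal I$. Here $\xi<\min\underline J$, so $[1,\max(\underline J\cup\{l\})]$ covers $\xi$. It satisfies (B2).

This proves the claim. The interval found is either bad or shorter than $d\Lambda$. In the second case $|\xi-u|<d\Lambda$.

Now suppose that $J$ is the anchored column. If $\Gamma$ accepts it, put $t=\max\underline J$. Otherwise let $t$ be the first position after $\xi$ with $|w(t)|<\max_{l\in\underline J}|w(l)|$. In either case $[1,t]$ covers $\xi$ and satisfies (B3) with $d=|J|$. So either it is bad, or $|\xi-1|<|J|\Lambda$.

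Thus every cut not counted by $Y$ is at distance less than $|R|\Lambda$ from a row $R$, or at distance less than $|J|\Lambda$ from a fixed position attached to a column $J$. A row accounts for at most $3|R|$ such cuts, and a column for at most $2|J|$. ∎

**Lemma 8.** *If $A$ is a large enough absolute constant, then $\mathbb E\,256^Y\le2^N$.*

*Proof.* We may assume $q<1$. Constants in this proof do not depend on $A$. Fix $H$ of length $m\ge\Lambda$, and put $x=m/L$ and $d=x/A$. By (2), $[L]_q\ge L/3$. So for $k\le4$ the bound in (M4) is at most $q^g(3/L)^k$.

Under (B1), the first and last entries of $w_H$ differ by at most $d+1$. They are therefore involved in at least $m-d-3\ge m/2$ inversions. The close pair cannot consist of both endpoints. If it contains one endpoint, there are $O(d)$ choices for it and $O(md^2)$ choices for the three values. Otherwise there are $O(md)$ choices for it and $O(md^3)$ for the four values. Hence
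$$\mathbb P(\mathrm{B1})\le Cq^{m/2}\big(md^3L^{-3}+m^2d^4L^{-4}\big)\le CL^{-2}x^6e^{-x/2}.$$

For (B2) and (B3), condition on the set $V$ of entries of $w^\pm_H\sim\mu_{m,p}$. For $0\le y\le m$, let $g_y$ count the elements of $V$ greater than $y$. Only $O(d)$ elements of $V$ are near $y$ or $-y$. Placing one of them last forces at least $g_y-d-1$ inversions.

Put $\bar q=1-1/L\ge\max(q,\frac12)$. The power of $q$ in (M4) is then at most $4^d\bar q^{\,g_y}$. According to whether the close pair contains the last position, two or three values are prescribed. This gives
$$\mathbb P(\mathrm{B2})\le C4^d\big(d^3L^{-2}+md^4L^{-3}\big)\sum_{y=1}^m\mathbb E\big[\mathbf 1_{-y\in V}\,\bar q^{\,g_y}\big],$$
$$\mathbb P(\mathrm{B3})\le C4^d\,dL^{-1}\,\mathbb E\bar q^{\,g_0}.$$
By (M2), the signs are independent, and each is positive with probability at least $\frac12$. So the $y$th summand is at most
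$$q^{y-1}\big(1-\tfrac1{2L}\big)^{m-y}\le2e^{-x/2},$$
and likewise $\mathbb E\bar q^{\,g_0}\le e^{-x/2}$. Thus
$$\mathbb P(\mathrm{B2})+\mathbb P(\mathrm{B3})\le CL^{-1}x^64^de^{-x/2}.$$

A bad interval $H$ covers at most $2|H|/\Lambda$ cuts. Take a minimal family of bad intervals covering all $Y$ cuts, ordered from left to right. Its odd-numbered members are pairwise disjoint, and so are its even-numbered members. Hence some family $\mathcal H$ of disjoint bad intervals satisfies $Y\le4\sum_{H\in\mathcal H}|H|/\Lambda$.

Sum over all disjoint families, using independence from (M3):
$$\log\mathbb E\,256^Y\le\sum_H2^{32|H|/\Lambda}\,\mathbb P(H\text{ bad})\le C\Big(\frac n{L^2}+\frac1L\Big)\sum_{m\ge AL}x^62^{34x/A}e^{-x/2}.$$
Since $n\le ALN$ and $A\ge200$, this is at most $CANe^{-A/4}$. For large $A$ it is at most $N\log2$. ∎

### 3.5. Conclusion

Fix $A$ as in Lemma 8, and put $\Theta(w)=\sum_{\gamma\text{ occurs in }w}\theta^{|\gamma|}$.

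**Lemma 9.** *If $\theta\in(0,1)$ is a small enough absolute constant, then $\mathbb E\Theta(w)^2\le2^N$ for all $n,q,p$.*

*Proof.* For fixed $w$, view the columns as intervals of values. We may forget the anchor labels at the cost of replacing $\theta$ by $\vartheta=2\theta$.

Consider the graph of links of a diagram. Its isolated vertices are intervals containing 1. The other vertices can be partitioned into stars with at least one leaf, by taking a minimal edge cover. Give each interval $R$ the weight $\vartheta^{|R|}$, and each star the product of the weights of its vertices. Then $\log\Theta$ is at most $2\vartheta/(1-\vartheta)$ plus the total weight of all stars.

For a row $R$, let $s_R$ be the total weight of all value intervals linked to it. For small $\vartheta$,
$$s_R\le|R|\sum_mm\vartheta^m\le|R|.$$
The stars centred at $R$ therefore have total weight at most $\vartheta^{|R|}(e^{s_R}-1)\le(e\vartheta)^{|R|}s_R$. The same holds for columns. Choosing two shared points for each linked pair, we obtain
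$$\log\Theta\le C\vartheta+2\sum_{R,J\text{ linked}}(e\vartheta)^{|R|+|J|}\le C\vartheta+C\vartheta^2\sum_{i\ge1,\,j\ne0}(e\vartheta)^{i+|j|}\nu_{ij}.$$

For any $\eta>0$, a small enough $\theta$ thus gives
$$\log\Theta^2\le\eta\Big(1+\sum_{i,j}2^{-i-|j|-1}\nu_{ij}\Big).$$
The coefficients in the sum add up to 1. By convexity and Lemma 4,
$$\log\mathbb E\Theta^2\le\eta+2(e^\eta-1)(1+2AN).$$
This is at most $N\log 2$ for small $\eta$. ∎

Take $\delta=\theta/16^4$, and insert (4) into the definition of $K_n$. The empty diagram contributes $\mathbf 1_{N=1}$. By Lemma 7, any other diagram with nonzero alternating sum has $N\le4|\gamma|+Y$, and so $\delta^{|\gamma|}\le16^{Y-N}\theta^{|\gamma|}$. Therefore
$$|K_n-\mathbf 1_{N=1}|\le16^{-N}\sum_\Gamma\mathbb E\Big[16^Y\,\Theta(w^\pm_{P_0})\prod_{i\ge1}\Theta(w_{P_i})\Big].$$
The values of $N$ for the pieces add up to $N$. By Cauchy–Schwarz, (M3) and Lemmas 8 and 9, each expectation is at most $2^N$. There are $2^{N-1}$ sets $\Gamma$, so (3) follows. With Lemma 6, this proves the non-vanishing in Theorem 3.

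For the last assertions, note that $|S|\le2n$. Applying (T1) to $\log\mathbb Ee^{zS}$ gives the cumulant bound, and in particular $\operatorname{Var}S\le 2C_k^2n$. So (T2) applies with $\Delta=(\operatorname{Var}S)^{3/2}/(2C_k^3n)$. Enlarging $C_k$ finishes the proof. ∎

## 4. Proof of Theorem 1

We recall two standard facts [GP, §2.1]. Let $\mathcal S$ be the set of simple reflections and let $I\subset\mathcal S$.

First, each $w$ factors uniquely as $w=w^Iv$, with $w^I$ minimal in $wW_I$ and $v\in W_I$, and the lengths add. So $v$ is Mallows distributed and independent of $w^I$.

Second, Deodhar's lemma says that for $s\in\mathcal S$, either $sw^I$ is again a minimal coset representative or $sw^I\in w^II$. It follows that
$$X'(w)=X'(w^I)+\#\{t\in K:\ell(tv)<\ell(v)\},\qquad K=I\cap(w^I)^{-1}\mathcal Sw^I. \tag{5}$$
Taking $I=\{s\}$ and summing over $s$ gives
$$\operatorname{Cov}(X,X')=\frac q{(1+q)^2}\sum_{s\in\mathcal S}\mathbb P(wsw^{-1}\in\mathcal S)\ge0. \tag{6}$$

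Now let $W$ be $S_n$, $B_n$ or $D_n$, with $n\ge7$. Each descent indicator has mean $q/(1+q)$, and the indicators of pairwise commuting generators are independent. Two generators whose product has order $m$ are both descents with probability $q^m/([2]_q[m]_q)$. Their correlation is therefore $-q/[3]_q\ge-\frac13$ for $m=3$, and $-q/(1+q^2)\ge-\frac12$ for $m=4$. The Coxeter graph is a tree with at most one edge labelled 4. Together with (6), this gives
$$\operatorname{Var}X=\frac{nq(1-q+q^2)}{(1+q)^2[3]_q}+O(q),\qquad \operatorname{Var}X\asymp\sigma^2\asymp nq. \tag{7}$$
Two-colouring the tree and applying Hölder's inequality also gives $\log\mathbb Ee^{T}\le Cnq$.

Next we match these groups to Theorem 3, using the descriptions in [BB, §§8.1–8.2].

* In $B_n$ the length is $\operatorname{inv}+\operatorname{nsp}+\operatorname{neg}$, and the extra descent is $w(1)<0$. This is the case $p=q$.
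* In $D_n$ the length is $\operatorname{inv}+\operatorname{nsp}$, and the extra descent is $w(1)+w(2)<0$. Use these formulas on all of $B_n$. Changing the sign of the entry $\pm1$ exchanges $D_n$ with its complement. It preserves the length and the descents of $w$, and exchanges two descent indicators of $w^{-1}$. So $(X,X')$ has the same law as under $\mu_{n,1}$.

In each case the number of descents is 2-local. Theorem 3 and (T1), applied on complex lines through the origin, give an absolute $r>0$ and an analytic logarithm with
$$|\log\mathbb Ee^{xX+yX'}|\le Cnq\qquad(|x|,|y|\le r). \tag{8}$$
By (7), it follows that
$$|\log\mathbb Ee^{z(T-\mathbb ET)}|\le C\operatorname{Var}T\qquad(|z|\le r). \tag{9}$$

Every other irreducible finite Coxeter group has rank at most 8, so $0\le T\le16$. Taylor's formula then gives
$$|\mathbb Ee^{z(T-\mathbb ET)}-1|\le\tfrac12|z|^2e^{16|z|}\operatorname{Var}T,$$
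and (9) holds after decreasing $r$. The logarithm and the variance in (9) are both additive over independent factors. So (9) holds for every $W$.

Cauchy's estimates give (a). Then (T2), with $\Delta=c\sigma$, gives (b).

For (c), first let $|x|\le c'\sigma$ with $c'$ small. Part (b) bounds the error by $C\sigma^{-1}(1+|x|^3)e^{-x^2/4}$. For $|x|>c'\sigma$, (9) and Taylor's formula give $\mathbb Ee^{\pm c\hat T}\le C$. So the tail of $\hat T$ and the normal tail are both at most $Ce^{-c|x|}\le C'\sigma^{-1}e^{-c|x|/2}$.

Finally, $T$ is integer valued. The distribution function of $\hat T$ is thus constant on an interval of length $1/\sigma$ inside $[-1,1]$. On that interval $\Phi$ increases by at least $c/\sigma$, which gives the lower bound. ∎

## 5. Proof of Theorem 2

### 5.1. Part (a)

First let $w\in S_n$, and fix $1\le i<n$. Let $1\le y\le i$. In $w_{[1,i+1]}$, the last two entries are consecutive and increasing, with exactly $y-1$ entries above them, with probability $q^{2y-2}/([i]_q[i+1]_q)$.

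Let $n_j$ count the later entries that are smaller than exactly $j$ of the first $i+1$. The two entries are consecutive in $w$ exactly when $n_y=0$. The vector $(n_j)$ is independent of $w_{[1,i+1]}$ and has weight $q^{\sum jn_j}$. The total weight is the Gaussian binomial coefficient $\binom n{i+1}_q$, and the vectors with $n_y\ge1$ have total weight $q^y\binom{n-1}{i+1}_q$. Hence
$$\begin{aligned}\mathbb P(w(i+1)=w(i)+1)&=\sum_{y=1}^i\frac{q^{2y-2}}{[i]_q[i+1]_q}\Big(1-q^y\frac{[n-i-1]_q}{[n]_q}\Big)\\&=\frac{1+q^{n+1}+(1+q)(q^i+q^{n-i})}{[2]_q[3]_q[n]_q}.\end{aligned}\tag{10}$$
For the last step, sum the geometric series and use the following identity with $u=q^i$, $v=q^{n-i}$:
$$[3]_q(1+u)(1-uv)-[2]_q(1+u+u^2)(q-v)=(1-qu)\big(1+quv+[2]_q(u+v)\big).$$

Let $s_i=(i,i+1)$. The event $ws_iw^{-1}\in\mathcal S$ is the event $|w(i+1)-w(i)|=1$, whose probability is $1+q$ times (10). Substituting in (6) gives the exact formula. Since $[n]_q\ge nq^{n-1}$, we have $(1+q^{n+1})/[n]_q=1-q+O(1/n)$. Thus
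$$\operatorname{Cov}(X,X')=\frac{nq(1-q)}{(1+q)^2[3]_q}+O(q). \tag{11}$$

In types $B$ and $D$, the sum in (6) equals $\mathbb E\#\{i:|w(i+1)-w(i)|=1\}+O(1)$. Compare this count with the same count for the unsigned pattern of $w$, which is independent of the set of entries. The sorted entries have at most $2\operatorname{neg}(w)$ gaps larger than 1, and $\mathbb E\operatorname{neg}(w)\le[n]_q$. By (10) and inversion symmetry, two given consecutive ranks occupy adjacent positions with probability at most $6/[n]_q$. So the two expected counts differ by $O(1)$, and (11) holds in all three types.

With (7), this proves (a).

### 5.2. Small $q$, and part (d)

Put $M(x,y)=\mathbb Ee^{x(T-\mathbb ET)+yU}$ and $\mathcal L=\log M$. We claim that, on a bidisc of absolute radius,
$$|\mathcal L(x,y)-\mathcal L(x,0)|\le Cnq^3. \tag{12}$$
By (8), only small $q$ needs proof. We use the fact that the Poincaré polynomial in rank $m$ is a product of $m$ $q$-integers [BB, §7.1]. Its value at $z\in(0,1)$ is therefore at most $(1-z)^{-m}$.

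Let $W_j$ be the subgroup fixing all $i>j$. For complex $q$ and $|x|,|y|\le1$, put
$$Q_j(q,x,y)=\sum_{w\in W_j}q^{\ell(w)}e^{xT+yU}.$$
Given $w\in W_j$, let $m\ge1$ be least such that $w$ permutes the set $[j-m+1,j]$. Take $m=j$ if there is no such integer. Then $w=w'w''$, where $w'\in W_{j-m}$ is arbitrary and $w''$ acts on the last $m$ positions. The statistics $\ell,T,U$ add, and $\ell(w'')\ge m-1$ by minimality.

Since $|xT+yU|\le4\ell$, this gives $Q_j=\sum_mk_{j,m}Q_{j-m}$ with
$$|k_{j,m}-\mathbf 1_{m=1}|\le(2e^4|q|)^{\max(1,m-1)}\,2^m\le4^{-m}\qquad\text{for }|q|\le q_0=e^{-4}/128 .$$
By (T3), $\log Q_n$ is analytic on this domain and has modulus at most $n$.

Elements of length at most 2 have $U=0$. Hence $\log Q_n(q,x,y)-\log Q_n(q,x,0)$ vanishes to order at least 3 at $q=0$. The Schwarz lemma gives (12).

An element of length 3 has $U\ne0$ exactly when it is a product of three generators forming a path, with the middle generator first or last. There are $n+O(1)$ such elements with $U=1$, and equally many with $U=-1$. So, for $q\le q_0/2$,
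$$\mathcal L(0,y)=(n+O(1))q^3(e^y+e^{-y}-2)+O(nq^4).$$
This proves (d).

Put $\tau^2=\operatorname{Var}U$. By inversion symmetry, $\mathcal L$ is even in $y$. Hence (8), (12) and Cauchy's estimates give $\tau^2\le Cnq^3$ and, on a smaller bidisc,
$$\mathcal L(x,y)=\tfrac12\sigma^2x^2+\tfrac12\tau^2y^2+O\Big(\big(|x|+|y|^2\big)\big(nq|x|^2+nq^3|y|^2\big)\Big). \tag{13}$$

### 5.3. Fourier decay

Put $\sigma_0=\sqrt{nq}$ and $\tau_0=\max(1,\sqrt{nq^3})$. Let $\|t\|$ denote the distance from $t$ to $2\pi\mathbb Z$.

**Lemma 10.** *We have $\tau^2\ge cnq^3$. Suppose also that $nq\ge1$, and that $\alpha,\beta$ are real with $|\alpha|\le c/\sigma_0$ and $|\beta|\le c/\tau_0$. Then for $s,t\in[-\pi,\pi]$,*
$$\Big|M\Big(\alpha+i\frac{s+t}2,\ \beta+i\frac{s-t}2\Big)\Big|\le C\exp\big(-cnq^3(s^2+t^2)-cnq\|s+t\|^2\big).$$

*Proof.* Choose $m=\lfloor(n-1)/6\rfloor\ge n/12$ disjoint blocks of six consecutive positions in $[2,n]$. Condition on everything except the order of the four middle entries of each block. The middle patterns are then independent Mallows elements of $S_4$. By (5), $(X,X')$ is a constant plus a sum of independent contributions, one from each block.

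Call a block *good* if its first entry is its smallest and its last entry is its largest. Blocks are good independently, each with probability at least $1/720$. A good block with middle pattern $v$ contributes
$$\big(\operatorname{des}v,\ \#\{j\in K:v^{-1}(j)>v^{-1}(j+1)\}\big),$$
where $K\subset\{1,2,3\}$ is fixed by the conditioning. In particular:

* The identity contributes $(0,0)$.
* If $K\ne\{1,2,3\}$, some adjacent transposition contributes $(1,0)$.
* If $K=\{1,2,3\}$, then $2134$ contributes $(1,1)$ and $2413$ contributes $(1,2)$.

All these patterns have at most three inversions. So each good block adds at least $cq^3$ to the conditional variance of $U$. This proves the first assertion.

Tilt the conditional law by $e^{\alpha T+\beta U}$. The blocks remain independent, and each pattern $v$ has probability at least $cq^{\operatorname{inv}v}$. If $v$ contributes $(j_1,j_2)$, the characteristic function of that block at $(s,t)$ therefore has modulus at most
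$$\exp\big(-cq^{\operatorname{inv}v}\|j_1s+j_2t\|^2\big).$$
Since $s=2(s+t)-(s+2t)$, every good block gives a factor of at most $e^{-cq^3s^2}$. By (13), $M(2\alpha,2\beta)\le C$. Averaging over the conditioning by Cauchy–Schwarz bounds the left side of the lemma by $Ce^{-cnq^3s^2}$. Inversion symmetry gives the bound $Ce^{-cnq^3t^2}$.

A good block with $K=\{1,2,3\}$ also gives a factor of at most $e^{-cq\|s+t\|^2}$. Every block fixed pointwise by $w$ is of this kind, and $w$ moves at most $2\ell(w)$ positions. For $q$ below a small absolute constant $q_1$,
$$\mathbb P(\ell(w)\ge m/4)\le e^{-m/4}(1-eq)^{-n}\le e^{-cn}.$$
The same argument then gives the bound $Ce^{-cnq\|s+t\|^2}$. For $q\ge q_1$, this third bound follows from the first two. Take the geometric mean of the three bounds. ∎

### 5.4. Part (c)

We have shown that $\tau^2\asymp nq^3$. For $k\in\mathbb Z^2$, write $p(k)=\mathbb P((X,X')=k)$ and
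$$\zeta(k)=\frac{|k_1+k_2-\mathbb ET|}{\sigma_0}+\frac{|k_1-k_2|}{\tau_0}.$$
Choose $\alpha=\pm c/\sigma_0$ and $\beta=\pm c/\tau_0$ so that $\alpha(k_1+k_2-\mathbb ET)+\beta(k_1-k_2)=c\zeta(k)$. Put $x=\alpha+i(s+t)/2$ and $y=\beta+i(s-t)/2$. Fourier inversion gives
$$e^{c\zeta(k)}p(k)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}M(x,y)\,e^{-is(k_1-\mathbb EX)-it(k_2-\mathbb EX)}\,ds\,dt .$$
The same formula holds for $\varphi(k)$, with the integral over $\mathbb R^2$ and with $M_0=\exp(\frac12\sigma^2x^2+\frac12\tau^2y^2)$ in place of $M$.

Suppose $nq^3\ge1$. On a small fixed square around $(s,t)=0$, (13) gives
$$|M-M_0|\le C(|x|+|y|^2)\exp\big(-c\sigma_0^2|x|^2-c\tau_0^2|y|^2\big).$$
Outside this square, the integrals of $|M|$ and $|M_0|$ are at most $C\sigma_0^{-1}e^{-c\tau_0^2}$. For $M$ this follows from Lemma 10, and for $M_0$ it is direct. Therefore
$$|p(k)-\varphi(k)|\le\frac C{\sigma_0\tau_0}\Big(\frac1{\sigma_0}+\frac1{\tau_0^2}\Big)e^{-c\zeta(k)}. \tag{14}$$
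Summing over $k$ proves (c).

If instead $nq^3\le1\le nq$, the inversion formula and Lemma 10 give
$$p(k)\le C\sigma_0^{-1}e^{-c\zeta(k)}. \tag{15}$$

### 5.5. Part (b)

We may assume $nq\ge1$. Let $(Z,Z')$ be Gaussian with the mean and covariance of $(X,X')$. By (7), (8) and (T2), the distribution functions of $X$ and $Z$ differ by $O(1/\sigma_0)$.

We compare the joint distribution functions at a point $(x,y)$. By symmetry, take $x\le y$. At a cost of $O(1/\sigma_0)$, take $x,y\in\mathbb Z+\frac12$. Subtracting from the first marginal, it suffices to compare the probabilities of
$$\Omega=(-\infty,x]\times(y,\infty).$$
Up to a null set, $\Omega$ is the union of the unit squares centred at its lattice points. These points have $k_2-k_1\ge1$, and at most $j$ of them have $k_2-k_1=j$. Hence
$$\sum_{k\in\Omega\cap\mathbb Z^2}e^{-c\zeta(k)}\le C\tau_0^2. \tag{16}$$

Suppose $nq^3\ge1$. Then $|\nabla\varphi|\le C\sigma_0^{-1}\tau_0^{-2}e^{-c\zeta}$. By (14), the two probabilities of the square centred at $k$ differ by at most $C\sigma_0^{-1}\tau_0^{-2}e^{-c\zeta(k)}$. By (16), the total error is $O(1/\sigma_0)$.

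Suppose $nq^3\le1$. Then (15) and (16) give $\mathbb P((X,X')\in\Omega)\le C/\sigma_0$. Given $Z-Z'$, the event $(Z,Z')\in\Omega$ confines the independent variable $Z+Z'$ to an interval of length at most $2|Z-Z'|$. Its probability is thus at most $C\tau/\sigma\le C/\sigma_0$.

It remains to replace the true correlation by $\rho(q)$. The derivative $\partial_\rho\Phi_\rho$ equals the bivariate normal density, so it is at most $(2\pi\sqrt{1-\rho^2})^{-1}$. By (a), the replacement costs $O(n^{-1/2})$. ∎
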